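\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{\boldmath A Lower Bound on $X_b\to\pi^+\pi^-\Upsilon$, and Its Use at the LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The bottom counterpart $X_b$ of the $X(3872)$ has not been seen in $\pi^+\pi^-\Upsilon$, and this channel is now usually set aside as isospin violating. We show that the suppression has a floor that does not depend on the composition of $X_b$, because interference cannot remove the $\omega\to\pi^+\pi^-$ pole. For any $\rho$ amplitude and any complex quadratic background, $\Gamma(X_b\to\pi^+\pi^-\Upsilon)/\Gamma(X_b\to\omega\Upsilon)\geq 1.0\%$. Analyticity with a mild growth condition still gives $0.78\%$. For a class of $B\bar B^*$ potential models we also obtain a ceiling, which is $2.1\%$ at a mass of 10562 MeV. The floor turns the existing null results into a hadron collider limit on $X_b\to\omega\Upsilon$. The guaranteed signal is narrow in dipion mass, and we estimate that exploiting this is worth a factor of six in luminosity.
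\end{abstract}
\maketitle

\noindent{\bf 1. Introduction}
\vskip0.12cm

Twenty years ago, Hou~\cite{Hou} proposed to look for the bottom counterparts of $X(3872)$ and $Y(4260)$ in $\pi^+\pi^-\Upsilon$, where $\Upsilon\equiv\Upsilon(1S)$. The vector half of this program has been fruitful, with anomalously large rates found near $\Upsilon(5S)$~\cite{Belle08} and the discovery of $\Upsilon(10753)$~\cite{Y10753}. The $1^{++}$ state $X_b$ has not appeared. CMS~\cite{CMS} and ATLAS~\cite{ATLAS} set 95\% C.L. upper limits on
\begin{equation}
R=\frac{\sigma(X_b)\,{\cal B}(X_b\to\pi^+\pi^-\Upsilon)}
{\sigma(\Upsilon(2S))\,{\cal B}(\Upsilon(2S)\to\pi^+\pi^-\Upsilon)}
\end{equation}
of 0.9--5.4\% and 0.8--4.0\%, respectively, depending on mass.

The accepted explanation is isospin~\cite{Guo,KR}. The charged and neutral $B\bar B^*$ thresholds almost coincide, so $X_b$ should be a nearly pure isoscalar, for which $G$ parity forbids the decay. Karliner and Rosner~\cite{KR} concluded that the null results do not tell us whether $X_b$ exists. Attention has moved to $\gamma\Upsilon(nS)$, $\pi\pi\chi_{bJ}$ and $\omega\Upsilon$~\cite{Guo,KR,LiZhou}, all reconstructed with photons. To our knowledge $\omega\Upsilon$ has been searched for only at $e^+e^-$ machines~\cite{BelleXb}; see Ref.~\cite{review} for a review. The mass also remains open. Molecular estimates include 10562 MeV~\cite{Tornqvist} and 10585 MeV~\cite{KR}, while a recent effective field theory study~\cite{Zhang} identifies $X_b$ with the known state at 10513 MeV.

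What has been missing is a statement of how small
\begin{equation}
f\equiv\frac{\Gamma(X_b\to\pi^+\pi^-\Upsilon)}{\Gamma(X_b\to\omega\Upsilon)}
\end{equation}
can be. Without one, a limit on $R$ says nothing about the allowed modes. One might guess $f\simeq{\cal B}(\omega\to\pi^+\pi^-)$. But the $\omega$ interferes with a $\rho$ and a continuum which are of the same order in isospin breaking, and whose sizes and phases are unknown. In this note we bound $f$ from below for all such amplitudes, bound it from above for a molecule, and work out the consequences for the LHC.

The ingredients have a long history. $\rho$--$\omega$ interference goes back to Refs.~\cite{rhoomega}. For $X(3872)\to\pi^+\pi^-J/\psi$, the $\omega$ contribution was studied in Refs.~\cite{Xomega}, observed by LHCb~\cite{LHCbomega}, and treated dispersively in Ref.~\cite{Dias}. The conformal map and pole-cancelling factors that we use are standard in form factor bounds~\cite{BGL}. We have not found the bounds below, or their application to $X_b$, in the literature.

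\vskip0.2cm
\noindent{\bf 2. {\boldmath $\pi^+\pi^-\Upsilon$ Rate from the $\omega$ Pole}}
\vskip0.12cm

Consider any $C$-even state $X_b$ heavier than 10.46 GeV, and let $m$ be the dipion mass. Partial waves do not interfere after angular integration, so
\begin{equation}
d\Gamma(X_b\to\pi^+\pi^-\Upsilon)/dm\geq|A(m)|^2 .
\end{equation}
Here $A$ is the vector of partial wave amplitudes with the dipion in $p$-wave, including the square root of phase space. Continued below the real axis, $A$ has poles at~\cite{PDG,rhopole}
\begin{align}
\hat m_\omega&=m_\omega-i\gamma=(782.66-4.34\,i)\ {\rm MeV},\nonumber\\
\hat m_\rho&=m_\rho-i\gamma_\rho=(763.7-73.2\,i)\ {\rm MeV}.
\end{align}
The residue $a$ at $\hat m_\omega$ factorizes into the $X_b\omega\Upsilon$ and $\omega\pi\pi$ couplings. With partial widths defined by the pole couplings, this reads
\begin{equation}
\Gamma_0\equiv\pi|a|^2/\gamma={\cal B}_{2\pi}\,\Gamma(X_b\to\omega\Upsilon),
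\label{res}
\end{equation}
where ${\cal B}_{2\pi}={\cal B}(\omega\to\pi^+\pi^-)=(1.53\pm0.12)\%$~\cite{PDG}. Some determinations of ${\cal B}_{2\pi}$ evaluate the $\rho$ propagator at $m_\omega$ rather than $\hat m_\omega$. Converting these to the pole would raise our bounds by 12\%, and we take no credit for this. Nothing is assumed about the residue at $\hat m_\rho$.

How much of $\Gamma_0$ can be cancelled? We keep only the rate
\begin{equation}
\Gamma_L=\int_{m_\omega-L}^{m_\omega+L}|A|^2\,dm,\qquad L=160\ {\rm MeV},
\end{equation}
and consider two alternative conditions on the rest of the amplitude.

(a) In this window, $A$ is the sum of the two poles and a polynomial of degree at most $n$, with arbitrary complex coefficients.

(b) Apart from the two poles, $A$ is analytic on and inside the ellipse with foci $m_\omega\pm L$ and semiaxes 200 and 120 MeV. On the ellipse, $|A|$ is at most $K$ times its r.m.s. value in the window, i.e. $|A|^2\leq K^2\Gamma_L/2L$.

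Condition (b) involves no parametrization. The ellipse spans 583--983 MeV, so it avoids the $\pi\pi$ and $K\bar K$ thresholds and the end of phase space. For orientation, a pure $\rho$ pole has $K\simeq2.2$. We return to the weak $\omega\pi$ and multi-meson thresholds below.

To state the result, we set
\begin{equation}
m=m_\omega+\tfrac12L\,(z+1/z).
\end{equation}
The circle $|z|=1$ covers the window twice, and $|z|=1/2$ is the ellipse. The poles lie between these circles, at
\begin{equation}
z_\omega=it,\qquad z_\rho=-0.0690+0.6369\,i,
\end{equation}
where $1/t-t=2\gamma/L$, so $t=0.97324$. Define
\begin{equation}
b(z)=\frac{z-z_\rho}{1-z_\rho^*z},\qquad C_n=|b(z_\omega)|^2\,t^{2n+3},
\end{equation}
with $|b(z_\omega)|^2=0.791$. We shall show that
\begin{align}
\Gamma_L&\geq C_n\Gamma_0&&\text{for (a)},\label{floora}\\
\Gamma_L&\geq\frac{C_n\Gamma_0}{(1+2^{-n-3}K)^2}&&\text{for (b)},\label{floorb}
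\end{align}
where Eq.~(\ref{floorb}) holds for every integer $n\geq0$.

Let $g(z)=\frac12L(z-1/z)A=zA\,dm/dz$, whose residue at $z_\omega$ is $az_\omega$. On $z=e^{i\theta}$ write $g=\sum_k g_kz^k$. Since $g(1/z)=-g(z)$, we have $g_{-k}=-g_k$. Parseval's identity then gives
\begin{equation}
\sum_{k<0}|g_k|^2=\frac{L^2}{2\pi}\int_0^\pi\sin^2\theta\,|A|^2d\theta\leq\frac{L\Gamma_L}{2\pi}.
\end{equation}
Next take the function
\begin{equation}
h(z)=\frac{z^{n+1}\,b(z)}{1-z_\omega^*z}=\sum_{k\geq0}h_kz^k ,
\end{equation}
which is analytic in the unit disk. Because $|b|=1$ on the unit circle, $\sum|h_k|^2=1/(1-t^2)$. The integral
\begin{equation}
J=\frac1{2\pi i}\oint_{|z|=1}g\,h\,dz=\sum_{k\geq0}g_{-k-1}h_k
\end{equation}
therefore obeys, by the Cauchy--Schwarz inequality,
\begin{equation}
|J|\leq J_0\equiv\left[\frac{L\Gamma_L}{2\pi(1-t^2)}\right]^{1/2}.
\label{CS}
\end{equation}

Now shrink the contour. The zero of $b$ cancels the $\rho$ pole, whatever its residue. The $\omega$ pole contributes a term $J_\omega$ with
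\begin{equation}
|J_\omega|=|a|\,|b(z_\omega)|\,\frac{t^{n+2}}{1-t^2}.
\label{Jom}
\end{equation}
In case (a), $g$ has a pole of order at most $n+1$ at the origin, which $h$ also cancels, so $J=J_\omega$. Equations~(\ref{CS}) and (\ref{Jom}), with $1-t^2=2t\gamma/L$, give Eq.~(\ref{floora}).

In case (b) we stop at $|z|=1/2$, so that $J=J_\omega+J'$ with $J'$ the integral over that circle. There the mean of $|z-1/z|^2$ is $17/4$, hence the mean of $|g|^2$ is at most $17K^2L\Gamma_L/32$. Since $|b|\leq1$, the mean of $|h|^2$ is at most $4^{-n-1}/(1-t^2/4)$. Using Cauchy--Schwarz again,
\begin{equation}
\frac{|J'|}{J_0}\leq\frac{K}{2^{n+2}}\left[\frac{17\pi}{16}\,\frac{1-t^2}{1-t^2/4}\right]^{1/2}\leq\frac{K}{2^{n+3}},
\end{equation}
as the square root equals 0.481. Thus $|J_\omega|\leq(1+2^{-n-3}K)J_0$, which is Eq.~(\ref{floorb}).

\begin{table}[t]
\caption{Lower bounds from Eqs.~(\ref{floora}) and (\ref{floorb}), rounded down. The last column uses ${\cal B}_{2\pi}=1.53\%$ and shares its 8\% relative error.}
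\begin{ruledtabular}
\begin{tabular}{lccc}
condition & $n$ & $\Gamma_L/\Gamma_0$ & $f$\\ \hline
(a) constant & 0 & 0.72 & 1.11\%\\
(a) quadratic & 2 & 0.65 & 1.00\%\\
(a) degree eight & 8 & 0.47 & 0.72\%\\
(b) $K=3$ & 3 & 0.56 & 0.86\%\\
(b) $K=10$ & 5 & 0.51 & 0.78\%\\
(b) $K=100$ & 8 & 0.42 & 0.65\%\\
\end{tabular}
\end{ruledtabular}
\end{table}

The bounds are listed in Table~I. Each extra polynomial degree costs only 5\%, and even a hundredfold growth of $A$ off the real axis leaves $f\geq0.65\%$. Physically, the $\omega$ lives for 23 fm/$c$, and most of its pions appear after the other sources have died out.

The bounds are also stable against the weak thresholds that we ignored~\cite{EL}. Suppose the true amplitude differs from one obeying (a) or (b) by a fraction $\eta$ of its own r.m.s. value in the window. By the triangle inequality, the bounds drop by at most a factor $(1+\eta)^2$. We take the quadratic case as our reference,
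\begin{equation}
f\geq1.0\% .
\label{main}
\end{equation}

\vskip0.2cm
\noindent{\bf 3. {\boldmath $\pi^+\pi^-\Upsilon$ Rate for a $B\bar B^*$ Molecule}}
\vskip0.12cm

How far above the floor might $f$ lie? This does depend on the model. We use the usual two-pole form with constant phase space,
\begin{equation}
|A|^2=\frac{\gamma_\rho\,\Gamma(X_b\to\omega\Upsilon)}{\pi|m-\hat m_\rho|^2}
\left|\epsilon+\frac{\vartheta}{m-\hat m_\omega}\right|^2 ,
\label{twopole}
\end{equation}
where $\epsilon$ is the ratio of direct $\rho\Upsilon$ and $\omega\Upsilon$ couplings. Equation~(\ref{res}) fixes the mixing strength by $|\vartheta|^2={\cal B}_{2\pi}|\hat m_\omega-\hat m_\rho|^2\gamma/\gamma_\rho$.

Integrating over all real $m$ amounts to averaging with the $\rho$ Lorentzian. By residues, the average of $\vartheta/(m-\hat m_\omega)$ is $\epsilon_0=\vartheta/(\hat m_\rho^*-\hat m_\omega)$, and that of its squared modulus is $|\epsilon_0|^2(1+\gamma_\rho/\gamma)$. Hence
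\begin{equation}
f=\frac{\gamma_\rho}{\gamma}|\epsilon_0|^2+|\epsilon+\epsilon_0|^2
=0.80\,{\cal B}_{2\pi}+|\epsilon+\epsilon_0|^2,
\label{feps}
\end{equation}
with $|\epsilon_0|=0.027$. Taking $\epsilon=-\epsilon_0$ shows that no constant in Eq.~(\ref{floora}) could exceed about 0.80. Our $C_2=0.65$ is thus within 20\% of the best possible.

It remains to bound $\epsilon$. For a molecule, we treat the transition to the compact $\Upsilon$ as pointlike and $\rho$--$\omega$ symmetric. Then $\epsilon$ is the ratio of isovector to isoscalar wave functions at the origin~\cite{Gamermann}. We take $s$-waves with local potentials $V_I$ for isospin $I=0,1$, and no $b\bar b$ admixture. The reduced radial functions obey
\begin{equation}
(H_I-E)u_I=v\,u_{1-I},\quad H_I=-\frac1{2\mu}\frac{d^2}{dr^2}+V_I ,
\label{schr}
\end{equation}
with $u_I\propto r$ at the origin. Here $v=[\delta+U(r)]/2$, where $\delta\simeq0.8$ MeV~\cite{PDG,CMSBstar} is the threshold splitting and $U$ is the extra Coulomb attraction in $B^+B^{*-}$.

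The estimate of Ref.~\cite{KR} used only the threshold splitting, but $U$ is larger at hadronic distances. For a pointlike $b$ quark and a light quark form factor $F=m_\rho^2/(m_\rho^2+q^2)$, the $B^+$ and $B^0$ charge form factors are $(1+2F)/3$ and $(1-F)/3$. The difference of their squares gives
\begin{equation}
0<U(r)\leq\frac{2\alpha}{\pi}\int_0^\infty\frac{2F+F^2}{3}\,dq=\frac56\,\alpha m_\rho ,
\end{equation}
which is below 4.7 MeV. So $0<v\leq\bar v=2.8$ MeV.

Let $E$ be the ground state energy, and $\Delta>\bar v$ its distance below the spectrum of $H_1$. We assume that $D=V_1-V_0$ decreases monotonically to zero, but leave the depth, range and shape of the potentials otherwise free. Then, to all orders in $v$,
\begin{equation}
0\leq\epsilon\leq\frac{\bar v\,\Delta}{\Delta^2-\bar v^2}.
\label{ceiling}
\end{equation}

To see this, note that the off-diagonal potential $-v$ is negative, so the ground state has $u_0,u_1>0$. Put $\phi=u_1/u_0$, with $\phi(0)=\epsilon$. The Wronskian $u_0^2\phi'$ vanishes at $r=0$ and $r=\infty$, and Eq.~(\ref{schr}) gives
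\begin{equation}
\frac{(u_0^2\phi')'}{2\mu}=u_0^2(D\phi+v\phi^2-v)\geq u_0^2(D\phi-\bar v).
\label{wr}
\end{equation}
Normalize $u_0$ to one, and let $\langle D\rangle=\int Du_0^2\,dr$. We first show that $\epsilon\langle D\rangle\leq\bar v$. This is immediate if $\epsilon D(0)\leq\bar v$. Otherwise $\phi$ initially rises, by Eq.~(\ref{wr}), and exceeds $\epsilon$ on a maximal interval $(0,r_1)$. The Wronskian is nonpositive at $r_1$, whether $r_1$ is finite or not. Integrating Eq.~(\ref{wr}) then gives $\int_0^{r_1}u_0^2(\epsilon D-\bar v)\,dr\leq0$. As $D$ is monotonic, its average over $(0,r_1)$ is at least $\langle D\rangle$, and the claim follows.

Next, Eq.~(\ref{schr}) implies $\|u_1\|\leq\bar v/\Delta$. Using $u_0$ as a trial function for $H_1$,
\begin{align}
\Delta&\leq\langle u_0|H_1-E|u_0\rangle\nonumber\\
&=\langle D\rangle+\langle u_0|v|u_1\rangle\leq\langle D\rangle+\bar v^2/\Delta .
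\end{align}
Combined with $\epsilon\langle D\rangle\leq\bar v$, this proves Eq.~(\ref{ceiling}).

If the isovector channel has no hadronic bound state, $\Delta$ is essentially the binding energy. For $M_{X_b}=10562$ MeV, one of the two masses considered in Ref.~\cite{Hou}, we have $\Delta\simeq42$ MeV and $\epsilon\leq0.067$. Equation~(\ref{feps}) then gives
\begin{equation}
1.2\%\lesssim f\lesssim2.1\% .
\end{equation}
For 20 MeV binding the ceiling is 4.1\%. It is lost very near threshold, where the isovector interaction can amplify isospin breaking as it does for $X(3872)$~\cite{Dong}. We caution that short distance isospin breaking, of order 0.01 in $\epsilon$, and OZI corrections~\cite{Dong} are not included in these ceilings. Neither affects Table~I.

\vskip0.2cm
\noindent{\bf 4. {\boldmath $\pi^+\pi^-\Upsilon$ Search at the LHC}}
\vskip0.12cm

The floor ties $R$ to a quantity that conserves isospin,
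\begin{equation}
\xi\equiv\frac{\sigma(X_b)\,{\cal B}(X_b\to\omega\Upsilon)}{\sigma(\Upsilon(2S))}
=\frac{0.1785\,R}{f}\leq17.9\,R,
\end{equation}
where $0.1785$ is ${\cal B}(\Upsilon(2S)\to\pi^+\pi^-\Upsilon)$~\cite{PDG}. For a narrow state between 10.46 and 11.00 GeV, the ATLAS result becomes
\begin{equation}
\xi<0.14\text{--}0.71 ,
\label{limit}
\end{equation}
where the two numbers correspond to the strongest and weakest ATLAS limits. Using (b) with $K=10$ relaxes these by a factor 1.3. We have adopted the ATLAS efficiencies, which assume unpolarized production and a phase space decay. CMS found that changing the dipion spectrum, including to $\rho\Upsilon$, moves the efficiency by up to 20\%~\cite{CMS}.

For comparison, the charm analogue of $R$ is 6.56\%~\cite{CMSX}. With ${\cal B}(\psi(2S)\to\pi^+\pi^-J/\psi)\simeq0.35$, and an $\omega J/\psi$ to $\pi^+\pi^-J/\psi$ ratio of about 1.1~\cite{PDG}, the charm analogue of $\xi$ is about 0.025. The 8 TeV searches therefore fell short of this benchmark by a factor of 6 to 30. Yet ATLAS reconstructed 34300 $\Upsilon(2S)$ decays in 16.2 fb$^{-1}$, and its efficiency for $X_b$ is at least 1.1 times higher~\cite{ATLAS}. For $\xi=0.025$, one expects over 50 $X_b$ events in that sample. The difficulty is combinatorial background.

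Here the narrowness of the $\omega$ helps, and neither search selected on it. Give each candidate the weight
\begin{equation}
w=\frac{\Lambda^2}{(m_{\rm rec}-m_\omega)^2+\Lambda^2},
\end{equation}
where the measured mass $m_{\rm rec}$ has mean $m$ and variance $\sigma_m^2$. By Jensen's inequality, the mean weight at given $m$ is at least $\Lambda^2/[(m-m_\omega)^2+\Lambda'^2]$, with $\Lambda'^2=\Lambda^2+\sigma_m^2$. The weighted rate $\Gamma_w$ is thus no less than the $\Gamma_L$ of the amplitude $\Lambda A/(m-m_\omega+i\Lambda')$.

Assume (a), with $\Lambda'>\gamma$. The new amplitude has a polynomial of one degree less, and one more pole, at $z=it'$ with $1/t'-t'=2\Lambda'/L$. We repeat the argument of Sec.~2, with one power of $z$ less in $h$ and a second factor like $b$ to cancel this pole. Then $|J_\omega|$ is multiplied by
\begin{equation}
\frac1t\,\frac{\Lambda}{\Lambda'-\gamma}\,\frac{t-t'}{1-tt'}=\frac{\Lambda}{\Lambda'+tt'\gamma},
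\end{equation}
where we used $\Lambda'-\gamma=L(t-t')(1+tt')/2tt'$. Since $tt'<1$,
\begin{equation}
\Gamma_w\geq\frac{\Lambda^2}{(\Lambda'+\gamma)^2}\,C_n\Gamma_0 .
\label{weighted}
\end{equation}
So interference cannot move the guaranteed signal away from the $\omega$ mass either.

The remaining numbers in this section are estimates. Suppose the background under the $X_b$ peak has a fraction $dm/W$ of its events in an interval $dm$ near $m_\omega$. Weighting multiplies its variance by $\int w^2dm/W=\pi\Lambda/2W$. By Eq.~(\ref{weighted}), the guaranteed significance improves by
\begin{equation}
G=\frac{\Lambda^2}{(\Lambda'+\gamma)^2}\sqrt{\frac{2W}{\pi\Lambda}}\simeq2.5 ,
\end{equation}
which is worth a factor of six in luminosity. We have taken $\Lambda=25$ MeV, $\sigma_m=10$ MeV, and the three-body phase space value $W\simeq0.6$ GeV. The actual $W$ can be measured in sidebands.

With thirty times the ATLAS sample, or about 500 fb$^{-1}$ with no credit for higher energy, statistical scaling of Eq.~(\ref{limit}) gives a reach of
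\begin{equation}
\xi\sim0.01\text{--}0.05 .
\label{reach}
\end{equation}
This is the level of the charm benchmark. Trigger thresholds and pileup could change it appreciably, and only the experiments can assess them.

\vskip0.2cm
\noindent{\bf 5. Discussion and Conclusion}
\vskip0.12cm

Our bounds concern $\pi^+\pi^-\Upsilon$ relative to $\omega\Upsilon$. They do not establish that $X_b$ exists, nor fix its mass or its $\omega\Upsilon$ branching fraction. But Table~I applies to any $C$-even state above 10.46 GeV, so there is already a target: the $\chi_b(3P)$ doublet, whose lower member at 10513 MeV may be the $X_b$~\cite{KR,Zhang}.

LHCb finds that roughly 40\% of high $p_T$ $\Upsilon(3S)$ mesons come from radiative decays of this doublet~\cite{LHCbchib}. Assuming the same at central rapidity, and $\sigma(\Upsilon(3S))/\sigma(\Upsilon(2S))\sim0.6$, one has $\xi\sim0.24\,\Gamma_{\omega\Upsilon}/\Gamma_{\gamma\Upsilon(3S)}$, averaged over the doublet. Equation~(\ref{limit}) then suggests that this ratio of widths is below about 3, while Eq.~(\ref{reach}) would probe 0.04--0.2. This is an interesting range. The radiative width of a pure $\chi_{b1}(3P)$ is expected to be 10 keV, and $\Gamma(\chi_{b1}(2P)\to\omega\Upsilon)$ is about 1.3 keV~\cite{KR}, whereas a molecular estimate of $\Gamma_{\omega\Upsilon}$ gives tens of keV~\cite{LiZhou}.

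Reference~\cite{Hou} left open the $\pi^+\pi^-\Upsilon$ branching fraction of $X_b$, and whether the $\rho$ would still dominate the dipion spectrum. We find that the rate is at least about 1\% of that into $\omega\Upsilon$. For a well bound molecule it is not much more, and the main feature of the spectrum is a narrow $\omega$ line. The $\omega\Upsilon$ mode can therefore be searched for with four charged tracks and no photon. The $\pi^+\pi^-\Upsilon$ searches should be repeated on the full LHC data, with the dipion mass selected near 783 MeV.

\end{document}
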